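\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{thm*}{Theorem \thesubsection}
\newtheorem*{prop*}{Proposition \thesubsection}
\newtheorem*{lem*}{Lemma \thesubsection}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cG}{\mathcal G}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}

\begin{document}

\title[Automorphism groups of generic distributions]{Bounding automorphism
groups of generic distributions by counting roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

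\begin{abstract}
\v Cap and Neusser proved that there are gaps in the possible dimensions
of the automorphism groups of generic distributions of rank $n$ in
dimension $n(n+1)/2$, of rank two in dimension five, and of rank four in
dimension seven. We give one short proof of all their bounds. A limit in
a Grassmannian replaces the relevant subalgebra by one which is adapted
to a root decomposition, after which it suffices to count roots. Neither
a case analysis of graded subalgebras nor a study of their prolongations
is needed, and several of the original bounds are improved.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

Since Cartan's work \cite{Cartan} on rank two distributions in dimension
five, it has been known that a subbundle of a tangent bundle can be rigid
enough to have a Lie group of automorphisms. For several generic types of
distributions this is explained by a canonical Cartan connection,
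modelled on a flag manifold $G/P$ of a simple Lie group. The dimension of
the automorphism group is then at most $\dim G$, and one may ask how
close to $\dim G$ it can be without being equal to it.

\v Cap and Neusser \cite{CN} treated this question for four types of
distributions. Their main result, which consists of Theorems 3.1, 3.2,
3.4 and 3.5 of \cite{CN}, gives three bounds for each type: one for all
automorphism groups, one for those of non-maximal dimension, and one for
distributions which are not flat, that is, not locally isomorphic to the
model. They first pass to a graded subalgebra $\fb=\bigoplus\fb_i$ of the
Lie algebra $\fg$ of $G$. The bulk of the proof is then a discussion of
the possible dimensions of the $\fb_i$, carried out separately for each
type by means of the explicit brackets of $\fg$.

Kruglikov and The \cite{KT1,KT2} later found a uniform approach to the
third bound, which usually gives the optimal value. They start from the
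same subalgebra $\fb$. By an additional geometric argument they embed it
into the Tanaka prolongation of the annihilator of the harmonic
curvature. They then maximize the dimension of this prolongation and
determine its structure. The second bound, which includes flat
distributions, lies outside the scope of that method.

The purpose of this note is to prove all the bounds of \cite{CN} without
either the case analysis or the prolongations. The subalgebras of $\fg$
of a given dimension form a compact set, so we may replace $\fb$ by a
limit of its conjugates which is invariant under a large solvable group.
For the second bound, the limit lies in a proper parabolic subalgebra.
For the third, we move the harmonic curvature along with $\fb$, so that
it becomes a lowest weight vector, of weight $\mu$ say. The limit algebra
can then contain two opposite root spaces only if the roots are
orthogonal to $\mu$, and this observation is the whole estimate. The
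results are at least as strong as those of \cite{CN}, though in the
non-flat case they are in general weaker than those of \cite{KT1}. Like
these articles, we take the existence of the Cartan connections and
Kostant's theorem as known. We use none of the results proved in
\cite{CN,KT1,KT2}.

The passage to $\fb$, for which we include a proof in \ref{2.3}, is taken
from \cite{Cap} and \cite[2.5]{CN}. Lemma \ref{2.4} is the real version
of Borel's fixed point theorem, with its usual proof, see
\cite[p.~276]{OV}. Bounding the dimension of a subspace by passing to a
Borel fixed one is an established technique, see for example \cite{DKK},
and the statement of part (1) of Proposition \ref{2.5} is not new,
compare \cite{Stuck}. Extremal weight vectors are used in
\cite[Remark 2.5]{CN} to bound $\dim\fb_0$ and in
\cite[Proposition 3.1.1]{KT1} to bound the prolongation. What we add is
the simultaneous degeneration of the whole of $\fb$ and the curvature,
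and the resulting count in part (2) of Proposition \ref{2.5}.

\section{General bounds for distributions of parabolic type}\label{2}

We first state the standard facts that we use, and then prove a theorem
which covers all types at once. Manifolds are smooth and connected. (Some
such assumption is needed for any bound, compare \cite[Theorem 2.5]{CN}.)

\subsection{Gradings and weights}\label{2.1}

Let $\fg=\fg_{-k}\oplus\dots\oplus\fg_k$ be a real graded Lie algebra
with simple complexification $\fg^\C$, such that $\fg_{-1}\neq0$
generates $\fg_-=\bigoplus_{i<0}\fg_i$. Put
$\fg^i=\bigoplus_{j\geq i}\fg_j$ and $\fp=\fg^0$, and write $X_i$ for the
component of $X\in\fg$ in $\fg_i$. Let $E\in\fg_0$ be the element which
acts on each $\fg_i$ as multiplication by $i$.

Fix a Cartan subalgebra $\fh$ of $\fg^\C$ with
$E\in\fh\subset\fg_0^\C$, and choose positive roots which are nonnegative
on $E$. Let $r=\dim\fh$ and let $N$ be the number of positive roots. For
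a weight $\mu$ put
\[
\nu(\mu)=\#\{\text{positive roots }\gamma:\langle\mu,\gamma\rangle=0\}.
\]

Let $W$ be the sum of the eigenspaces of $E$ with positive eigenvalue in
the $\fg_0$--module $H^2(\fg_-,\fg)$. The weights of $W^\C$ lie in the
root lattice, and they are nonzero since they are positive on $E$. By a
\emph{lowest weight of $W$} we mean the weight of a nonzero weight vector
in $W^\C$ which is killed by the negative root spaces of $\fg_0^\C$.

\subsection{The Cartan connection}\label{2.2}

Let $G=\Aut(\fg)$, and let $P\subset G$ be the stabilizer of the
filtration $\{\fg^i\}$. We say that a bracket generating distribution
$H\subset TM$ has \emph{type $\fg_-$} if its symbol algebras form a
locally trivial bundle with fiber $\fg_-$. The model is the distribution
on $G/P$ defined by $\fg^{-1}/\fp$, and $(M,H)$ is \emph{flat} if it is
locally isomorphic to this model. We write $\Aut(M,H)$ for the group of
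diffeomorphisms of $M$ which preserve $H$.

Assume from now on that $E$ has only negative eigenvalues on
$H^1(\fg_-,\fg)$. By \cite{Tanaka,Morimoto,CSch}, see also
\cite[Sections 3.1 and 4.3]{CS}, a distribution of type $\fg_-$ then
determines a principal $P$--bundle $\cG\to M$ and a Cartan connection
$\omega\in\Omega^1(\cG,\fg)$ with the following properties.

\begin{itemize}
\item[(a)] Projection to $M$ identifies the group of $P$--equivariant
diffeomorphisms of $\cG$ preserving $\omega$ with $\Aut(M,H)$.

\item[(b)] For each $u\in\cG$, the curvature
\[
\kappa_u(X,Y)=d\omega(\omega_u^{-1}X,\omega_u^{-1}Y)+[X,Y]
\]
maps $\fg^i\times\fg^j$ to $\fg^{i+j+1}$ for all $i,j$.

\item[(c)] There is a smooth function $\kappa_h:\cG\to W$, the harmonic
curvature, which is invariant under $\Aut(M,H)$ and vanishes identically
if and only if $(M,H)$ is flat. It is equivariant for an action of $P$ on
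$W$ under which $X\in\fp$ acts as $X_0$.
\end{itemize}

\subsection{From automorphisms to subalgebras}\label{2.3}

We use Kobayashi's theorem \cite[Chapter I, Theorem 3.2]{Kobayashi}: the
diffeomorphisms of a connected manifold which preserve a global coframe
form a Lie group in the compact-open topology, and this group acts
smoothly and freely.

\begin{prop*}
If $H$ has type $\fg_-$, then $A=\Aut(M,H)$ is a Lie group, and there is
a graded subalgebra $\fb\subset\fg$ with $\dim\fb=\dim A$. If $(M,H)$ is
not flat, then $\fb$ can be chosen so that $\fb_0$ kills a nonzero
element of $W$.
\end{prop*}

\begin{proof}
Since $P$ is algebraic and $M$ is connected, $\cG$ has finitely many
components, and each of them maps onto $M$. Let $\cG'$ be one of them.
Its stabilizer in $A$ is open and of finite index. Restriction identifies
this stabilizer with a closed subgroup of the automorphism group of the
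coframe $\omega|_{\cG'}$, namely with the maps commuting with all
elements of $P$ which preserve $\cG'$. Hence $A$ is a Lie group whose
identity component acts freely on $\cG$.

Fix $u\in\cG$, with $\kappa_h(u)\neq0$ in the non-flat case. The pullback
of $\omega$ along the immersion $A\to\cG$, $f\mapsto f(u)$, is left
invariant, so it is given by a linear injection $\iota$ from the Lie
algebra of $A$ to $\fg$. By the Maurer--Cartan equation of $A$,
\[
\iota[\xi,\eta]=[\iota\xi,\iota\eta]-\kappa_u(\iota\xi,\iota\eta).
\]
Let $\ff$ be the image of $\iota$ and put
$\fb_i=\{X_i:X\in\ff\cap\fg^i\}$. Then $\fb=\bigoplus\fb_i$ has the same
dimension as $\ff$ and $A$. For $X\in\ff\cap\fg^i$ and
$Y\in\ff\cap\fg^j$, the element $[X,Y]-\kappa_u(X,Y)$ lies in $\ff$. By
(b), it lies in $\fg^{i+j}$ and its component of degree $i+j$ is
$[X_i,Y_j]$. Thus $\fb$ is a subalgebra.

For $X\in\ff\cap\fp$, the vector $\omega_u^{-1}X$ is tangent both to the
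orbit of $A$ and to the fiber. By (c), the derivative of $\kappa_h$ along
this vector is therefore equal both to $0$ and to
$-X_0\cdot\kappa_h(u)$. So $\fb_0$ kills $\kappa_h(u)$.
\end{proof}

\subsection{Limits in Grassmannians}\label{2.4}

Both of our estimates rest on the following elementary fact.

\begin{lem*}
Let a solvable real Lie algebra $\fs$ act on finite dimensional real or
complex vector spaces $V_1,\dots,V_m$ by operators all of whose
eigenvalues are real. Let $C$ be a nonempty closed subset of a product of
Grassmannians of the $V_i$, which is invariant under $e^X$ for all
$X\in\fs$. Then $C$ contains a tuple of $\fs$--invariant subspaces.
\end{lem*}

\begin{proof}
If an operator $X$ has only real eigenvalues and $v\neq0$, then $e^{tX}v$
is a finite sum of terms $e^{ct}t^jv_{c,j}$ with $c\in\R$. As
$t\to\infty$, the line through $e^{tX}v$ converges to the line through
the coefficient of the dominant term. Applying this to exterior powers,
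we see that $e^{tX}x$ converges for all $X\in\fs$ and $x\in C$. The limit
is fixed by every $e^{tX}$.

Now use induction on $\dim\fs$, and write $\fs=\fs'\oplus\R X$ with an
ideal $\fs'$. The $\fs'$--invariant tuples in $C$ form a nonempty closed
set $C'$, which is preserved by $e^{tX}$ since $\fs'$ is an ideal. For
$x\in C'$, the tuple $\lim_{t\to\infty}e^{tX}x\in C'$ is
$\fs$--invariant.
\end{proof}

\subsection{Dimensions of subalgebras}\label{2.5}

The next result replaces the case analysis of \cite{CN}.

\begin{prop*}
Let $\fb\subset\fg$ be a subalgebra of dimension $d$.

\noindent
(1) If $\fb\neq\fg$, then $d\leq\dim\fq$ for some proper parabolic
subalgebra $\fq$ of $\fg$.

\noindent
(2) If $\fb$ is graded and $\fb_0$ kills a nonzero element of $W$, then
$d\leq r-1+N+\nu(\mu)$ for some lowest weight $\mu$ of $W$.
\end{prop*}

\begin{proof}
(1) We may assume $d>0$. Let
$\fg=\fz\oplus\bigoplus_\lambda\fg_{(\lambda)}$ be the restricted root
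decomposition with respect to a maximal split abelian subalgebra $\fa$,
so that $\fz$ is the centralizer of $\fa$. Put
$\fn=\bigoplus_{\lambda>0}\fg_{(\lambda)}$. By Lemma \ref{2.4}, applied
to $\fs=\fa\oplus\fn$ and the set of all $d$--dimensional subalgebras, we
may assume that the normalizer $\fl$ of $\fb$ contains $\fa\oplus\fn$. We
have $\fb\subset\fl$, and $\fl\neq\fg$ since $\fg$ is simple. If $\fg$ is
split, then $\fa\oplus\fn$ is a Borel subalgebra and we can take
$\fq=\fl$.

In general we take $\fq=\fl+\fz$. Being $\fa$--invariant, $\fl$ is the
sum of its intersections with $\fz$ and the $\fg_{(\lambda)}$. Suppose
that $0\neq X\in\fl\cap\fg_{(-\lambda)}$ with $\lambda>0$. Then $X$
belongs to an $\mathfrak{sl}_2$--triple whose semisimple element lies in
$\fa$, see \cite[Proposition 6.52]{Knapp}. Hence
$(\ad X)^2:\fg_{(\lambda)}\to\fg_{(-\lambda)}$ is injective. The two
spaces have equal dimension and the first lies in $\fl$, so
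$\fg_{(-\lambda)}\subset\fl$. Thus $\fq$ is the sum of $\fz$ and of those
$\fg_{(\lambda)}$ which are contained in $\fl$. Since $\fz$ preserves
each $\fg_{(\lambda)}$, this is a subalgebra, and it is parabolic because
it contains $\fz\oplus\fn$. Finally, the subalgebra generated by all the
$\fg_{(\lambda)}$ is a nonzero ideal and so equals $\fg$. Hence they do
not all lie in $\fl$, and $\fq\neq\fg$.

\smallskip\noindent
(2) Let $C$ be the set of pairs $(\fc,L)$, where $\fc\subset\fg^\C$ is a
complex subalgebra of dimension $d$ and $L\subset W^\C$ is a complex line
such that $X_0\cdot L=0$ for all $X\in\fc$. This set is closed, it is
invariant under $e^Y$ for $Y\in\fg_0^\C$, and it is nonempty by
assumption. Let $\fs$ be the sum of the real span of the coroots and the
negative root spaces of $\fg_0^\C$. In suitably ordered weight bases of
$\fg^\C$ and $W^\C$, it acts by triangular matrices with real diagonal.
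So Lemma \ref{2.4} gives an $\fs$--invariant pair $(\fc,L)\in C$.

The line $L$ is then spanned by a vector whose weight $\mu$ is a lowest
weight of $W$, and $\fc$ is the sum of $\fc\cap\fh$ and some root spaces.
Since $\fc\cap\fh$ kills $L$, it lies in $\ker\mu$, which has dimension
$r-1$. If $\fc$ contains the root spaces of both $\gamma$ and $-\gamma$,
then it contains the coroot of $\gamma$, whence
$\langle\mu,\gamma\rangle=0$. So $\fc$ contains at most $N+\nu(\mu)$ root
spaces.
\end{proof}

Propositions \ref{2.3} and \ref{2.5} together give the general result.

\begin{thm*}
Let $H\subset TM$ be a distribution of type $\fg_-$.

\noindent
(1) The group $\Aut(M,H)$ is a Lie group, and its dimension $d$ satisfies
$d\leq\dim\fg$.

\noindent
(2) If $d<\dim\fg$, then $d$ is at most the largest dimension of a proper
parabolic subalgebra of $\fg$.

\noindent
(3) If $(M,H)$ is not flat, then $d\leq r-1+N+\nu(\mu)$ for some lowest
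weight $\mu$ of $W$.
\end{thm*}

\subsection*{Remark \thesubsection}
For split $\fg$, part (2) of the proposition is optimal. Take $\fh$ to be
the complexification of a split Cartan subalgebra, and let $\mu$ be a
lowest weight of $W$. Then $\ker\mu$ and the root spaces of all $\gamma$
with $\langle\mu,\gamma\rangle\geq0$ span a graded subalgebra of
dimension $r-1+N+\nu(\mu)$. Its part of degree zero kills the lowest
weight vectors of weight $\mu$, and everything is defined over $\R$. Any
further improvement of (3) in the split case therefore needs more
geometric information than Proposition \ref{2.3} provides.

\section{Examples}\label{3}

It remains to insert the numbers. Throughout this section, $d$ denotes
the dimension of $\Aut(M,H)$. The gradings below are the standard ones
for these distributions, and they satisfy the condition on
$H^1(\fg_-,\fg)$ from \ref{2.2}, see \cite[Section 4.3]{CS}.

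Each of them is defined by one simple root $\alpha$, in the sense that
$\alpha(E)=1$ and the other simple roots vanish on $E$. In this situation
Kostant's theorem \cite{Kostant} reads as follows, compare
\cite[Section 3.1]{The}. The $\fg_0^\C$--module $H^2(\fg_-,\fg)^\C$ is a
direct sum of irreducible modules, one for each simple root $\beta$
adjacent to $\alpha$ in the Dynkin diagram, with lowest weights
\begin{equation}\label{mu}
\mu=\alpha+s_\alpha(\beta)-s_\alpha s_\beta(\theta).
\end{equation}
Here $\theta$ is the highest root and $s_\alpha,s_\beta$ are the simple
reflections. In particular, every lowest weight of $W$ has this form.

\subsection{Rank $n$ in dimension $n(n+1)/2$}\label{3.1}

For $n\geq3$, such a distribution is generic if the Lie bracket induces
an isomorphism $\Lambda^2H\to TM/H$. Here $\fg=\mathfrak{so}(n+1,n)$,
$r=n$ and $N=n^2$. The positive roots are $e_i$ and $e_i\pm e_j$ for
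$i<j$, and $\alpha=e_n$.

\begin{thm*}
Let $H$ be a generic distribution of rank $n\geq3$ on a manifold $M$ of
dimension $n(n+1)/2$.

\noindent
(1) The group $\Aut(M,H)$ is a Lie group with $d\leq2n^2+n$.

\noindent
(2) If $d<2n^2+n$, then $d\leq2n^2-n+1$.

\noindent
(3) If $(M,H)$ is not flat, then $d\leq12$ for $n=3$, and
$d\leq2n^2-7n+18$ for $n\geq4$.
\end{thm*}

\begin{proof}
We apply Theorem \ref{2.5}, noting that $\dim\fg=2n^2+n$. The maximal
parabolic subalgebras are the stabilizers of isotropic subspaces of
dimension $j=1,\dots,n$, and they have codimension $j(4n+1-3j)/2$. This
is concave in $j$, and its values at the endpoints are $2n-1$ and
$n(n+1)/2\geq2n-1$. This proves (1) and (2).

For (3), we have $\beta=e_{n-1}-e_n$ and $\theta=e_1+e_2$. If $n=3$, then
\eqref{mu} gives $\mu=-e_1+e_2+3e_3$. The only positive root orthogonal
to $\mu$ is $e_1+e_2$, so $d\leq2+9+1=12$. If $n\geq4$, then
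$\mu=-e_1-e_2+e_{n-1}+2e_n$. The positive roots orthogonal to $\mu$ are
$e_1-e_2$, $e_1+e_{n-1}$, $e_2+e_{n-1}$ and the $(n-4)^2$ positive roots
in the span of $e_3,\dots,e_{n-2}$. Hence
\[
d\leq(n-1)+n^2+3+(n-4)^2=2n^2-7n+18.\qedhere
\]
\end{proof}

\subsection*{Remark \thesubsection}
Parts (1) and (2) are those of \cite[Theorem 3.1]{CN}. The bounds in part
(3) of that theorem are $13$ for $n=3$, $27$ for $n=4$, $2n^2-3n+6$ for
$5\leq n\leq8$, and $2n^2-3n+5$ for $n\geq9$. The bounds above are
smaller for every $n$. The optimal values, due to \cite{KT1}, are $11$
for $n=3$ and $n(3n-7)/2+10$ for $n\geq4$.

\subsection{Rank two in dimension five}\label{3.2}

Genericity now means that the small growth vector is $(2,3,5)$. The
algebra $\fg$ is the split real form of $G_2$, so $r=2$ and $N=6$, and
$\alpha$ is the short simple root. We recover \cite[Theorem 3.2]{CN}.

\begin{thm*}
Let $H$ be a generic distribution of rank two on a manifold $M$ of
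dimension five.

\noindent
(1) The group $\Aut(M,H)$ is a Lie group with $d\leq14$.

\noindent
(2) If $d<14$, then $d\leq9$.

\noindent
(3) If $(M,H)$ is not flat, then $d\leq8$.
\end{thm*}

\begin{proof}
We have $\dim\fg=14$, and both types of maximal parabolic subalgebras
have dimension $9$. In rank two, a nonzero weight is orthogonal to at
most one positive root. So part (3) of Theorem \ref{2.5} gives
$d\leq1+6+1=8$, even without Kostant's theorem.
\end{proof}

\subsection{Rank four in dimension seven}\label{3.3}

There are two generic types, see \cite[7.12]{Montgomery}. For the
\emph{elliptic} type the symbol is the quaternionic Heisenberg algebra
and $\fg=\mathfrak{sp}(2,1)$. For the \emph{hyperbolic} type it is the
split quaternionic analog and $\fg=\mathfrak{sp}(6,\R)$. In both cases
$r=3$ and $N=9$, the positive roots are $2e_i$ and $e_i\pm e_j$ for
$i<j$, and $\alpha=e_2-e_3$.

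\begin{thm*}
Let $H$ be a generic distribution of rank four on a manifold $M$ of
dimension seven.

\noindent
(1) The group $\Aut(M,H)$ is a Lie group with $d\leq21$.

\noindent
(2) If $d<21$, then $d\leq14$ for elliptic type and $d\leq16$ for
hyperbolic type.

\noindent
(3) If $(M,H)$ is not flat, then $d\leq12$ for both types.
\end{thm*}

\begin{proof}
Again we apply Theorem \ref{2.5}, now with $\dim\fg=21$. Since
$\mathfrak{sp}(2,1)$ has real rank one, its proper parabolic subalgebras
are conjugate to $\fp$ and have codimension $7$. The maximal parabolic
subalgebras of $\mathfrak{sp}(6,\R)$ are the stabilizers of isotropic
subspaces of dimension $1$, $2$ and $3$, and they have codimension $5$,
$7$ and $6$. This proves (1) and (2).

For (3), we have $\theta=2e_1$, and $\beta$ is $e_1-e_2$ or $2e_3$.
Formula \eqref{mu} gives $\mu=e_1+e_2-4e_3$ and $\mu=-2e_1+3e_2-e_3$,
respectively. The only positive root orthogonal to the first weight is
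$e_1-e_2$, and no root is orthogonal to the second. Hence
$d\leq2+9+1=12$.
\end{proof}

\subsection*{Remark \thesubsection}
This contains Theorems 3.4 and 3.5 of \cite{CN}, where the bounds in (3)
are $12$ for elliptic type and $15$ for hyperbolic type. The proof also
shows why the two real forms behave differently in (2): the stabilizer of
a line in $\C^6$ comes from a real parabolic subalgebra only for the
split form. In all three theorems of this section, the bound in (2) is
attained by open subsets of $G/P$, as shown in \cite[Section 3]{CN}.

\begin{thebibliography}{99}

\bibitem{Cap} A.~\v Cap, \emph{Automorphism groups of parabolic
geometries}, Rend. Circ. Mat. Palermo (2) Suppl. \textbf{75} (2005),
233--239.

\bibitem{CN} A.~\v Cap, K.~Neusser, \emph{On automorphism groups of some
types of generic distributions}, Differential Geom. Appl. \textbf{27}
(2009), 769--779, arXiv:0807.0974. Numbering refers to the arXiv version.

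\bibitem{CSch} A.~\v Cap, H.~Schichl, \emph{Parabolic geometries and
canonical Cartan connections}, Hokkaido Math. J. \textbf{29} (2000),
453--505.

\bibitem{CS} A.~\v Cap, J.~Slov\'ak, \emph{Parabolic Geometries I:
Background and General Theory}, Math. Surveys Monogr. 154, Amer. Math.
Soc., 2009.

\bibitem{Cartan} \'E.~Cartan, \emph{Les syst\`emes de Pfaff \`a cinq
variables et les \'equations aux d\'eriv\'ees partielles du second
ordre}, Ann. Sci. \'Ecole Norm. Sup. \textbf{27} (1910), 109--192.

\bibitem{DKK} J.~Draisma, H.~Kraft, J.~Kuttler, \emph{Nilpotent subspaces
of maximal dimension in semisimple Lie algebras}, Compos. Math.
\textbf{142} (2006), 464--476.

\bibitem{Knapp} A.~W.~Knapp, \emph{Lie Groups Beyond an Introduction},
2nd ed., Birkh\"auser, 2002.

\bibitem{Kobayashi} S.~Kobayashi, \emph{Transformation Groups in
Differential Geometry}, Springer, 1972.

\bibitem{Kostant} B.~Kostant, \emph{Lie algebra cohomology and the
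generalized Borel--Weil theorem}, Ann. of Math. \textbf{74} (1961),
329--387.

\bibitem{KT1} B.~Kruglikov, D.~The, \emph{The gap phenomenon in parabolic
geometries}, J. Reine Angew. Math. \textbf{723} (2017), 153--215,
arXiv:1303.1307.

\bibitem{KT2} B.~Kruglikov, D.~The, \emph{Jet-determination of symmetries
of parabolic geometries}, Math. Ann. \textbf{371} (2018), 1575--1613,
arXiv:1604.07149.

\bibitem{Montgomery} R.~Montgomery, \emph{A Tour of Subriemannian
Geometries, Their Geodesics and Applications}, Math. Surveys Monogr. 91,
Amer. Math. Soc., 2002.

\bibitem{Morimoto} T.~Morimoto, \emph{Geometric structures on filtered
manifolds}, Hokkaido Math. J. \textbf{22} (1993), 263--347.

\bibitem{OV} A.~L.~Onishchik, E.~B.~Vinberg, \emph{Lie Groups and
Algebraic Groups}, Springer, 1990.

\bibitem{Stuck} G.~Stuck, \emph{Low dimensional actions of semisimple
groups}, Israel J. Math. \textbf{76} (1991), 27--71.

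\bibitem{Tanaka} N.~Tanaka, \emph{On the equivalence problems associated
with simple graded Lie algebras}, Hokkaido Math. J. \textbf{8} (1979),
23--84.

\bibitem{The} D.~The, \emph{On uniqueness of submaximally symmetric
parabolic geometries}, arXiv:2107.10500.

\end{thebibliography}

\end{document}
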